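\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CR}{\mathcal{CR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ocap}{\operatorname{cap}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\title{Shadowing and Periodic Shadowing on Surfaces}
\author{Claude}
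\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the shadowing property forces periodic pseudo-orbits on a closed surface to be followed by periodic orbits. For a homeomorphism with the shadowing property, we show that every nonempty isolated invariant set contains periodic orbits, and that they are dense in its chain recurrent set. We deduce that shadowing implies periodic shadowing for $C^{1+\alpha}$ diffeomorphisms. For homeomorphisms this implication is false: every closed surface carries a mixing area-preserving homeomorphism which has shadowing but not periodic shadowing, and whose periodic measures are not dense among the ergodic ones.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the relation between shadowing and periodic shadowing in dimension two. We prove that the first property implies the second for $C^{1+\alpha}$ diffeomorphisms, and that it does not for homeomorphisms.

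Throughout, $S$ is a closed connected surface, orientable or not, with a Riemannian distance $d$. Given a homeomorphism $f\colon S\to S$, a finite or infinite sequence $(x_i)$ is a \emph{$\delta$-pseudo-orbit} if $d(f(x_i),x_{i+1})<\delta$ for all $i$. It is \emph{$\epsilon$-shadowed} by $x$ if $d(f^i(x),x_i)<\epsilon$ for all $i$. The \emph{shadowing property} asks that to each $\epsilon>0$ there correspond a $\delta>0$ for which all $\delta$-pseudo-orbits are $\epsilon$-shadowed. The \emph{periodic shadowing property} \cite{OPT} asks that to each $\epsilon>0$ there correspond a $\delta>0$ for which all periodic $\delta$-pseudo-orbits are $\epsilon$-shadowed by periodic points. The period of the shadowing point is not prescribed.

For expansive systems shadowing implies periodic shadowing, because the shadowing orbit is unique. Without expansivity much less is known. Koropecki and Pujals \cite[Theorem 1.1]{KP} proved that a homeomorphism of an orientable surface with the shadowing property has a periodic point in each $\epsilon$-transitive component, that is, in each class of chain recurrent points which can be joined to one another by $\epsilon$-pseudo-orbits. Their theorem does not say which route the periodic orbit takes inside the component. Periodic shadowing is known for $C^0$-generic homeomorphisms \cite{GL}, and for continuum-wise hyperbolic homeomorphisms with jointly continuous holonomies \cite{COR}. In \cite[\S 2]{COR}, Carvalho, Oprocha and Rego point out that the relation between the two properties is open even in low dimensions.

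Our first result confines the whole periodic orbit to a prescribed set, with no additional assumption on $f$. A compact invariant set $\Lambda$ is \emph{isolated} if $\Lambda=\bigcap_{i\in\Z}f^i(N)$ for some compact neighborhood $N$ of $\Lambda$. We write $\CR$ for the chain recurrent set.

\begin{theorem}\label{th:isolated}
Let $f\colon S\to S$ be a homeomorphism with the shadowing property, and let $\Lambda$ be an isolated invariant set. Then
$$\ol{\Per(f|_\Lambda)}=\CR(f|_\Lambda).$$
In particular, if $\Lambda$ is nonempty then it contains a periodic orbit.
\end{theorem}

The theorem of Koropecki and Pujals follows from the case $\Lambda=S$, since $\epsilon$-transitive components are open in $\CR(f)$. The freedom to take $\Lambda$ small is what leads to periodic shadowing. Recall that $f$ is \emph{continuum-wise expansive} if there is $c>0$ such that every continuum whose iterates all have diameter at most $c$ is a single point.

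\begin{theorem}\label{th:periodic}
Every $C^{1+\alpha}$ diffeomorphism of $S$ with the shadowing property, where $\alpha>0$, has the periodic shadowing property. The same holds for every homeomorphism of $S$ with the shadowing property which has zero topological entropy or is continuum-wise expansive.
\end{theorem}

Continuum-wise hyperbolic homeomorphisms are continuum-wise expansive and have the shadowing property \cite{ACCV}. So on surfaces they have periodic shadowing without the assumption on holonomies made in \cite{COR}. In the next statement, a \emph{periodic measure} is the invariant probability measure on a periodic orbit.

\begin{corollary}\label{cor:approx}
Let $f$ be as in Theorem \ref{th:periodic}. Then every chain transitive class is a Hausdorff limit of periodic orbits. Every invariant probability measure carried by one class, and in particular every ergodic measure, is a weak$^*$ limit of periodic measures.
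\end{corollary}

One would like to have Theorem \ref{th:periodic} for all homeomorphisms. Our last result shows that this fails, even if periodic orbits are only asked to follow the pseudo-orbit for a fixed fraction of the time.

\begin{theorem}\label{th:example}
For every closed surface $S$ and every $0<\theta<1$, there are a homeomorphism $f\colon S\to S$ with the shadowing property and an open set $U\subset S$ such that
\begin{enumerate}
\item $U$ contains a nonempty compact invariant set;
\item every periodic orbit has at most a proportion $\theta$ of its points in $U$.
\end{enumerate}
Such homeomorphisms are $C^0$-dense among all homeomorphisms of $S$. Moreover, there is one which is topologically mixing and preserves the normalized area, and for which $U$ has area at least $1-\theta$.
\end{theorem}

A recurrent orbit of the set in (1) yields arbitrarily fine periodic pseudo-orbits in that set, while $U$ contains no periodic orbit. Thus $f$ does not have periodic shadowing, and an ergodic measure on that set is not a limit of periodic measures. The example also marks the limit of Theorem \ref{th:isolated}: an isolating neighborhood of a nonempty invariant set contains a periodic orbit, but an arbitrary neighborhood need not. We do not know whether shadowing implies periodic shadowing for surface diffeomorphisms that are only $C^1$.

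We now describe the proofs and their sources. Shadowing produces adding machines near any periodic pseudo-orbit, as was shown by Li and Oprocha \cite{LO}. Following \cite{KP}, we then lift to a universal covering and use Brouwer's theorem. This finds periodic points but gives no control of their orbits. To prove Theorem \ref{th:isolated} we run the argument on an auxiliary surface, made of copies of an isolating block, on which an orbit that leaves the block never returns. The resulting Corollary \ref{cor:odometer} does not assume shadowing. It is related to the theorems of Thomas \cite{Th}, that solenoids are not isolated in three-dimensional flows, and of Bell and Meyer \cite{BM}, that stable adding machines in the plane are limits of periodic points.

For Theorem \ref{th:periodic} we show that a neighborhood of an adding machine contains either an isolating block or a set of positive entropy. In the second case Katok's closing lemma \cite{Ka} applies.

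The longest proof is that of Theorem \ref{th:example}. As in \cite{GL}, we work with the itineraries allowed by a tiling. The Markovian intersections used there create persistent periodic orbits, so we must do without them. Shadowing appears only in the limit, through a lifting property of itineraries in the spirit of \cite{GM}. Periodic orbits are pushed out of $U$ by conjugacies supported in towers of discs, a device familiar from the Denjoy--Rees technique \cite{BCL}.

\section{Periodic orbits in isolated sets: proof of Theorem \ref{th:isolated}}

\subsection{Limit periodic points}

We call a point $x$ \emph{limit periodic} for a homeomorphism $g$ if its orbit closure $M$ is compact and for each $\epsilon>0$ there is $n\geq 1$ such that
\begin{equation}\label{eq:lp}
d(g^{i+kn}(x),g^i(x))\leq\epsilon\quad\text{for all } i,k\in\Z.
\end{equation}
This does not depend on the metric on $M$. Such a point is uniformly recurrent, so $M$ is minimal (it is a periodic orbit or an adding machine). It is also limit periodic for every power of $g$. The next lemma is essentially contained in \cite{LO}; see also \cite{MO}.

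\begin{lemma}\label{lem:lp}
Let $f\colon S\to S$ have the shadowing property. For each $\epsilon>0$ there is $\delta>0$ such that every periodic $\delta$-pseudo-orbit is $\epsilon$-shadowed by a limit periodic point.
\end{lemma}

\begin{proof}
Put $\epsilon_k=2^{-k-2}\epsilon$ for $k\geq0$. Let $\delta_k\to0$ be corresponding shadowing constants, and let $\delta=\delta_0$. Suppose that $\xi^k$ is a $\delta_k$-pseudo-orbit of period $n_k$, and let $y$ be a point which $\epsilon_k$-shadows it. By compactness there are multiples $a<b$ of $n_k$ with $d(f^a(y),f^b(y))<\delta_{k+1}$. Repeating the segment $f^a(y),\dots,f^{b-1}(y)$ gives a periodic $\delta_{k+1}$-pseudo-orbit $\xi^{k+1}$ with $d(\xi^{k+1}_i,\xi^k_i)<\epsilon_k$ for all $i$.

Start from the given pseudo-orbit $\xi^0$. The sequences $\xi^k$ converge uniformly to the orbit of a point $x$, which $\epsilon$-shadows $\xi^0$. A uniform limit of periodic sequences satisfies \eqref{eq:lp}.
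\end{proof}

\subsection{Limit periodic points on surfaces}

We use Brouwer's theorem in the following form (see \cite{Fr}): an orientation preserving homeomorphism of $\R^2$ with a relatively compact forward orbit has a fixed point.

\begin{lemma}\label{lem:brouwer}
Let $g$ be a homeomorphism of a Hausdorff, second countable surface $\Sigma$ without boundary, not necessarily compact, connected or orientable. Then every limit periodic point belongs to $\ol{\Per(g)}$.
\end{lemma}

\begin{proof}
Suppose that a limit periodic point $x$ is not in $\ol{\Per(g)}$. Its orbit closure $M$ is minimal, hence disjoint from $\ol{\Per(g)}$. Since $x$ is recurrent, the component of $\Sigma\sm\ol{\Per(g)}$ containing $x$ is invariant under a power of $g$. Passing to this component and this power, we may assume that $\Sigma$ is connected and $g$ has no periodic points.

Fix a Riemannian metric on $\Sigma$, lift it to the universal covering $\pi\colon\hat\Sigma\to\Sigma$, and let $G$ be a lift of $g$. As $G$ has no periodic points, $\hat\Sigma$ is not the sphere, so it is a plane. Since $M$ is compact, there is $\rho>0$ such that
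\begin{equation}\label{eq:isom}
d(a,b)=d(\pi(a),\pi(b))\quad\text{if } a,b\in\pi^{-1}(M)\text{ and } d(a,b)\leq\rho .
\end{equation}
For the same reason $G$ is uniformly continuous on $\pi^{-1}(M)$. Choose $0<\epsilon<\rho/2$ such that $G$ sends points of $\pi^{-1}(M)$ at distance at most $\epsilon$ to points at distance at most $\rho$. We take $\epsilon$ so small that the closed $\epsilon$-ball around a fixed lift $\hat x$ of $x$ is compact.

Let $n$ be as in \eqref{eq:lp}. Choose a covering transformation $T$ such that $F=TG^n$ satisfies $d(F(\hat x),\hat x)\leq\epsilon$. We claim that $d(F^k(\hat x),\hat x)\leq\epsilon$ for all $k\geq0$. Assume this for some $k$. The point $F^k(\hat x)$ projects to $g^{kn}(x)$. By \eqref{eq:lp}, \eqref{eq:isom} and induction on $i$,
$$d(G^i(F^k(\hat x)),G^i(\hat x))\leq\epsilon\quad\text{for all } i\geq0.$$
Taking $i=n$ and applying $T$ gives $d(F^{k+1}(\hat x),F(\hat x))\leq\epsilon$. Hence $d(F^{k+1}(\hat x),\hat x)\leq2\epsilon<\rho$, and \eqref{eq:lp} and \eqref{eq:isom} improve this bound to $\epsilon$. The claim follows.

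By Brouwer's theorem $F^2$ has a fixed point. It projects to a periodic point of $g$, a contradiction.
\end{proof}

\subsection{A surface made from an isolating block}

Let $f\colon S\to S$ be any homeomorphism, $M$ a compact invariant set and $N$ a compact neighborhood of $M$. Denote by $U_\delta(M,N)$ the union of all finite $\delta$-pseudo-orbits in $N$ which begin and end in $M$. This is the usual way of producing isolating blocks \cite{Ea,FR}.

\begin{proposition}\label{pro:block}
Let $M$ be the orbit closure of a limit periodic point $x$. Suppose that $\ol{U_\delta(M,N)}\subset\inter N$ for some $\delta>0$. Then $x$ is a limit of periodic points whose orbits lie in $N$.
\end{proposition}

\begin{proof}
Write $U=U_\delta(M,N)$, so that $M\subset U$. A pseudo-orbit from $M$ to $M$ can be prolonged at both ends inside $M$, and an inner term lying in $\inter N$ can be moved slightly. Hence $U$ is open. Moreover,
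\begin{equation}\label{eq:block}
f(\ol U)\cap\ol U\cap f^{-1}(\ol U)\subset U.
\end{equation}
Indeed, if $y$ belongs to the left side, there are $a,b\in U$ such that $(a,y,b)$ is a $\delta$-pseudo-orbit. We can precede it by a $\delta$-pseudo-orbit in $N$ from $M$ to $a$, and follow it by one from $b$ to $M$.

Define an equivalence relation on $U\times\Z$ by declaring
$$(y,k)\sim(f^m(y),k-m)\quad\text{if } f^j(y)\in U \text{ for all } j \text{ between } 0 \text{ and } m.$$
Let $\Sigma$ be the quotient. (This is the enveloping space of a partial action, as in \cite{Ab}.) The quotient map is open, and it is injective on each $U\times\{k\}$. So $\Sigma$ is second countable and locally homeomorphic to $\R^2$.

The relation is closed. To see this, consider a limit $(y,k)$, $(f^m(y),k-m)$ of related pairs, with $y,f^m(y)\in U$. The intermediate iterates of $y$ lie in $\ol U$, and therefore in $U$ by \eqref{eq:block}. An open quotient by a closed relation is Hausdorff, so $\Sigma$ is a surface as in Lemma \ref{lem:brouwer}.

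Identify $U$ with the open set $\{[y,0]:y\in U\}\subset\Sigma$. The homeomorphism $g[y,k]=[y,k+1]$ agrees with $f$ on $U\cap f^{-1}(U)$, so $x$ is limit periodic for $g$. By Lemma \ref{lem:brouwer}, there are points $y\in U$ arbitrarily close to $x$ with $(y,n)\sim(y,0)$ for some $n\geq1$. This says that $f^n(y)=y$ and that the $f$-orbit of $y$ lies in $U$.
\end{proof}

\begin{corollary}\label{cor:odometer}
Let $\Lambda$ be an isolated invariant set of any homeomorphism $f\colon S\to S$. Then every limit periodic point of $\Lambda$ belongs to $\ol{\Per(f|_\Lambda)}$.
\end{corollary}

\begin{proof}
Let $N$ be an isolating neighborhood of $\Lambda$, and let $M\subset\Lambda$ be the orbit closure of the point. Every point of $U_\delta(M,N)$ lies on a bi-infinite $\delta$-pseudo-orbit in $N$. Thus every point of $\bigcap_{\delta>0}\ol{U_\delta(M,N)}$ has its orbit in $N$, and so belongs to $\Lambda\subset\inter N$. By compactness, Proposition \ref{pro:block} applies for small $\delta$. The periodic orbits it provides lie in $N$, hence in $\Lambda$.
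\end{proof}

\subsection{Proof of Theorem \ref{th:isolated}}

Let $z\in\CR(f|_\Lambda)$, and let $\epsilon>0$ be so small that the $\epsilon$-neighborhood of $\Lambda$ lies in an isolating neighborhood. There are arbitrarily fine periodic pseudo-orbits in $\Lambda$ starting at $z$. By Lemma \ref{lem:lp}, one of them is $\epsilon$-shadowed by a limit periodic point $x$. Then $x\in\Lambda$ and $d(x,z)<\epsilon$, and Corollary \ref{cor:odometer} gives $x\in\ol{\Per(f|_\Lambda)}$. Letting $\epsilon\to0$, we get $z\in\ol{\Per(f|_\Lambda)}$. The other inclusion always holds. \qed

\section{Shadowing implies periodic shadowing: proof of Theorem \ref{th:periodic}}

\subsection{Periodic orbits or entropy}

\begin{proposition}\label{pro:dichotomy}
Let $f\colon S\to S$ be a homeomorphism with the shadowing property, and let $V$ be an open set containing a nonempty compact invariant set. Then $V$ contains a periodic orbit or a compact invariant set of positive topological entropy.
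\end{proposition}

\begin{proof}
The given invariant set contains a recurrent point, and hence arbitrarily fine periodic pseudo-orbits. By Lemma \ref{lem:lp}, $V$ contains the orbit closure $M$ of a limit periodic point $x$. Write $N_t$ for the closed $t$-neighborhood of $M$. Choose $r>0$ with $N_{3r}\subset V$, and $\delta>0$ such that $\delta$-pseudo-orbits are $r/3$-shadowed.

If $U_\delta(M,N_{2r})\subset N_r$, then Proposition \ref{pro:block} gives a periodic orbit in $V$. Otherwise some $\delta$-pseudo-orbit in $N_{2r}$ from $M$ to $M$ leaves $N_r$. As $M$ is minimal, we can prolong it inside $M$ to a $\delta$-pseudo-orbit $u$ from $x$ to $x$. There is also a $\delta$-pseudo-orbit $v$ from $x$ to $x$ contained in $M$. After repeating each of them, we may assume that both have the same number $n$ of steps.

Every bi-infinite concatenation of $u$ and $v$ is $r/3$-shadowed by a point of $K=\bigcap_{i\in\Z} f^i(N_{3r})$. At some step $u$ and $v$ are more than $r$ apart. So for each $k$, the set $K$ contains $2^k$ points that are $(kn,r/3)$-separated, and it has positive entropy.
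\end{proof}

The following statement is the Main Lemma of \cite[\S3]{Ka}, applied to a recurrent point of a Pesin set. The measure is hyperbolic by Ruelle's inequality.

\begin{theorem}[Katok]\label{th:katok}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $S$, and let $\mu$ be an ergodic measure of positive entropy. For every $\epsilon>0$ there are a point $x$ in the support of $\mu$, an integer $n\geq1$ and a point $p=f^n(p)$ such that $d(f^i(p),f^i(x))<\epsilon$ for $0\leq i<n$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:periodic}}

Given $\epsilon>0$, choose $\delta$ such that $\delta$-pseudo-orbits are $\epsilon/2$-shadowed. Let $(x_i)$ be a $\delta$-pseudo-orbit of period $n$, and put
$$F=f^n,\qquad V=\{y\in S: d(f^i(y),x_i)<\epsilon\text{ for } 0\leq i<n\}.$$
The map $F$ has the shadowing property. The closure $K_0$ of the $F$-orbit of an $\epsilon/2$-shadowing point is a compact $F$-invariant subset of the open set $V$. It suffices to find a periodic orbit of $F$ in $V$, since any point of it $\epsilon$-shadows $(x_i)$.

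If $f$ has zero entropy, Proposition \ref{pro:dichotomy} provides this orbit. Suppose that $f$ is $C^{1+\alpha}$. By Proposition \ref{pro:dichotomy} and the variational principle, we may assume that $V$ contains the support of an ergodic measure of positive entropy for $F$. Then Theorem \ref{th:katok} provides the orbit.

Finally let $f$ be continuum-wise expansive with constant $c$. We may assume that $2\epsilon\leq c$. Then $K=\bigcap_{i\in\Z} F^i(\ol V)$ is compact and totally disconnected. Choose a set $A$, open and closed in $K$, with $K_0\subset A\subset V$. Choose a compact neighborhood $N\subset V$ of $A$ with $N\cap K=A$. The set $\bigcap_{i\in\Z} F^i(N)$ contains $K_0$ and lies in $A\subset\inter N$. So it is a nonempty isolated invariant set of $F$, and it contains a periodic orbit by Theorem \ref{th:isolated}. \qed

\begin{proof}[Proof of Corollary \ref{cor:approx}]
The restriction of $f$ to a class $\Lambda$ is chain transitive. So for each $\delta$ there is a periodic $\delta$-pseudo-orbit in $\Lambda$ which is $\delta$-dense in $\Lambda$. Periodic shadowing gives the first assertion.

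An invariant measure on $\Lambda$ is approximated by finite averages of ergodic ones. By the ergodic theorem, it is then approximated by the uniform distribution on a fixed number of arbitrarily long orbit segments in $\Lambda$. Join these segments cyclically by $\delta$-pseudo-orbits, whose lengths can be bounded in terms of $\delta$ alone. Periodic shadowing gives the second assertion.
\end{proof}

\begin{remark}
In Theorem \ref{th:periodic} one cannot ask for the shadowing point to have the same period as the pseudo-orbit. The construction of \cite[\S3]{KP}, carried out symmetrically on the sphere, gives a $C^\infty$ diffeomorphism $f$ with the shadowing property which preserves the hemispheres, commutes with the reflection $\sigma$ in the equator, and rotates the equator irrationally. Then $\sigma f$ has the shadowing property, because $(\sigma f)^2=f^2$. It has arbitrarily fine pseudo-orbits of odd period on the equator, but no periodic point of odd period.
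\end{remark}

\section{An example without periodic shadowing: proof of Theorem \ref{th:example}}

\subsection{Outline of the construction}

The map $f$ will be a limit of homeomorphisms $f_k$, each accompanied by a tiling $\cC_k$ and a compact set $Z_k$. Shadowing will hold because each itinerary allowed at stage $k$ contains one allowed at stage $k+1$. To achieve this we realize long finite itineraries by orbit segments. The ends of the segments are placed in small discs, called gates, and the task of joining them there is left to later stages. The set $Z_{k+1}$ is roughly a thin neighborhood of these segments. Since they are long, a given periodic orbit misses $Z_k$ for large $k$.

The main point is to make all orbits visit $Z_k\sm Z_{k+1}$ with a small frequency, summable in $k$. Periodic orbits then spend little time in $Z_0$. The set $Z_k$ lies in towers of discs, which the gates cut into many passages. A separate conjugacy in each passage changes the map only in the gates. We choose these conjugacies so that an orbit which is not close to one of the segments can meet $Z_k$ in only one passage each time it crosses a tower.

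\subsection{Tilings and paths}

A \emph{disc} is a subset of $S$ homeomorphic to the closed unit disc, and $A\Subset B$ means $A\subset\inter B$. A \emph{tiling} is a finite cover of $S$ by discs, called tiles, with pairwise disjoint interiors. A point of a tile is interior to it if and only if it lies in no other tile.

Let $\cA$ be a cover of $S$ by nonempty compact sets. An \emph{$(f,\cA)$-path} is a finite or infinite sequence $(A_i)$ in $\cA$ with $f(A_i)\cap A_{i+1}\neq\emptyset$ for all $i$. Every path extends to a bi-infinite one. For a compact set $Y$, let $a_n$ be the largest number of terms meeting $Y$ in a path with $n$ terms. This sequence is subadditive, and we put
$$\ocap(Y;f,\cA)=\lim_n\frac{a_n}{n}=\inf_n\frac{a_n}{n}.$$
This is a version for paths of the orbit capacity of \cite{SW}.

Let $\cB$ be a finite family of pairwise disjoint discs, called \emph{gates}. We write $\cB^*$ for the partition of $S$ into the gates and the single points outside them. Thus an $(f,\cB^*)$-path is an orbit which may jump inside gates.

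We say that a property holds for \emph{fine tilings containing $\cB$} if, for some $\rho>0$, it holds for every tiling $\cC\supset\cB$ whose other tiles have diameter less than $\rho$. Such tilings exist for every $\rho$. Indeed, by the Schoenflies theorem the complement of the interiors of the gates is a compact surface with boundary, and we can triangulate it finely. If each gate is interior to a tile of a given tiling, we can do this tile by tile and obtain a subdivision of that tiling.

We will use the following compactness argument. Take such tilings with $\rho\to0$, and in each of them a path with a fixed number of terms. Along a subsequence, each term is either a fixed gate or shrinks to a point. The elements of $\cB^*$ containing these limits form an $(f,\cB^*)$-path, which we call a \emph{limit path}.

\begin{lemma}\label{lem:cap}
If $\ocap(Y;f,\cB^*)<c$, then $\ocap(Y;f,\cC)<c$ for fine tilings $\cC$ containing $\cB$.
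\end{lemma}

\begin{proof}
Choose $n$ such that every $(f,\cB^*)$-path with $n$ terms has fewer than $cn$ terms meeting $Y$. The same holds for fine tilings, as one sees by taking a limit path.
\end{proof}

A \emph{good measure} is a nonatomic Borel probability measure with full support. The Oxtoby--Ulam theorem says that every good measure on $S$ is carried to the normalized area by some homeomorphism \cite{OU,Fa}. We also need two standard facts.

\begin{lemma}\label{lem:move}
\begin{enumerate}
\item[(a)] Let $V\subset S$ be open and connected, and let $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ each consist of distinct points of $V$. Then some homeomorphism supported in $V$ sends each $a_i$ to $b_i$. It can be chosen to preserve a given good measure.
\item[(b)] Let $B$ be a disc, $\tau\Subset B$ an arc, $W$ a neighborhood of $\tau$, and $K\Subset B$ a compact set. Then some homeomorphism $\phi$ supported in $\inter B$ fixes $\tau$ pointwise and satisfies $K\subset\phi(W)$.
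\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is classical for area-preserving diffeomorphisms, and the Oxtoby--Ulam theorem gives the general case. For (b), use the Schoenflies theorem to identify $\inter B$ with $\R^2$ so that $\tau$ is a segment. After an affine change of coordinates, $\tau$ lies in the open unit disc and this disc lies in $W$. Take for $\phi$ a radial expansion with compact support which is the identity on a smaller concentric disc containing $\tau$.
\end{proof}

\subsection{Configurations}

\begin{definition}
A \emph{$\theta$-configuration} $(f,\cB,Z)$ consists of a homeomorphism $f$, a family of gates $\cB$ and a compact set $Z$, together with one or more lists $(B_0,\dots,B_r)$ of gates, with $r\geq1$, called \emph{channels}. No gate is listed twice, and some may not be listed. We call $B_r$ the \emph{exit} of its channel. The following conditions are required.
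\begin{enumerate}
\item[(C1)] For each channel and each $i<r$ there is $n_i\geq1$ such that $f^{n_i}(B_i)\Subset B_{i+1}$, and $f^j(B_i)$ meets no gate for $0<j<n_i$. Moreover, $f(B_r)$ meets no gate of any channel.
\end{enumerate}
The discs $f^j(B_i)$, $0\leq j<n_i$, are called \emph{floors}. For fixed $i$ they form a \emph{passage} of the channel.
\begin{enumerate}
\item[(C2)] $Z$ is contained in the union of the interiors of the floors.
\item[(C3)] $L\cdot\ocap(X;f,\cB^*)<\theta$, where $X$ is the union of the exits and $L$ is the largest of the numbers $n_i$ over all channels.
\end{enumerate}
\end{definition}

By (C1), the floors are pairwise disjoint and disjoint from the exits. An orbit which meets a floor runs through all later floors of that channel and then reaches its exit.

\begin{lemma}\label{lem:admissible}
Let $(f,\cB,Z)$ be a $\theta$-configuration. For fine tilings $\cC$ containing $\cB$, the $(f,\cC)$-paths have the following properties, for every channel and every $i<r$.
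\begin{enumerate}
\item[(T1)] In a path $(C_0,\dots,C_{n_i})$ with $C_0=B_i$, we have $C_{n_i}=B_{i+1}$, and no intermediate term is a gate.
\item[(T2)] In a path $(C_0,\dots,C_j)$ such that $0\leq j<n_i$ and $C_j$ meets $Z\cap f^j(B_i)$, we have $C_0=B_i$.
\item[(T3)] Call a tile \emph{busy} if it occurs in one of the paths in \textup{(T1)}, and \emph{free} otherwise. If $(B_r,C)$ is a path, then $C$ is free.
\item[(T4)] $L\cdot\ocap(X;f,\cC)<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of (T1)--(T3), suppose that there are counterexamples with $\rho\to0$, and pass to a limit path.

In (T1), condition (C1) shows inductively that $C_j$ shrinks to a point of $f^j(B_i)$ for $0<j<n_i$. So eventually these terms are not gates and $f(C_{n_i-1})\Subset B_{i+1}$. This forces $C_{n_i}=B_{i+1}$.

In (T2), the case $j=0$ follows from (C2). If $j>0$, then $C_j$ shrinks to a point $y\in f^j(\inter B_i)$. Going backwards, $C_1$ shrinks to $f^{1-j}(y)$. So eventually $f^{-1}(C_1)\Subset B_i$, which forces $C_0=B_i$.

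In (T3), suppose that $C$ is busy. By (C1) it is not a gate of a channel, so it is an intermediate term of a path in (T1). In the limit, $f(B_r)$ meets a floor which is the image of another floor. Thus $B_r$ meets a floor, which is impossible.

Finally, (T4) follows from Lemma \ref{lem:cap}.
\end{proof}

A tiling containing $\cB$ and satisfying (T1)--(T4) will be called \emph{admissible}.

\begin{remark}\label{rem:robust}
Let $\cC$ be admissible, and let $g$ be a homeomorphism such that every $(g,\cC)$-path is an $(f,\cC)$-path. Then (C1) and (C2) hold for $g$, with the same channels and the same numbers $n_i$, and the floors of $g$ are covered by busy tiles.

Indeed, any choice of tiles along an orbit of $g$ is an $(f,\cC)$-path. If $y\in B_i$, then (T1) shows that $g^j(y)$ is in no gate for $0<j<n_i$, and that $B_{i+1}$ is the only tile containing $g^{n_i}(y)$. The last part of (C1) follows from (T3). If $y\in Z\cap f^j(B_i)$, then (T2) shows that $B_i$ is the only tile containing $g^{-j}(y)$.
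\end{remark}

\subsection{The inductive step}

\begin{proposition}\label{pro:step}
Let $(f,\cB,Z)$ be a $\theta$-configuration, $\cC$ an admissible tiling, and $\theta',\eta>0$. Then there is a $\theta'$-configuration $(f',\cB',Z')$ with the following properties.
\begin{enumerate}
\item The $(f',\cC)$-paths are exactly the $(f,\cC)$-paths. Moreover $f'=hg_0$, where $h$ maps each tile onto itself and $g_0^{\pm1}$ is uniformly $\eta$-close to $f^{\pm1}$.
\item Each $B'\in\cB'$ is interior to a tile, and $B'$ and $(f')^{-1}(B')$ have diameter less than $\eta$.
\item For each bi-infinite $(f,\cC)$-path $(C_i)$ there is an $(f',\cB'^*)$-path $(A_i)$ with $A_i\Subset C_i$ for all $i$.
\item $\ocap(Z\sm\inter Z';f',\cB'^*)<\theta+2\theta'$.
\item If $f$ preserves some good measure, then so does $f'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Unless otherwise stated, a path means an $(f,\cC)$-path.

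\medskip\noindent\emph{Step 1: general position.}
For each path $(C,C')$ choose a point of $f(C)\cap C'$. Surround the chosen points by small disjoint open discs. For each $(C,C')$, pick a point of $f(\inter C)$ and a point of $\inter C'$ in the corresponding disc, all these points being distinct. By Lemma \ref{lem:move}(a), some $h_0$ supported in the discs sends the first point of each pair to the second. Put $g_0=h_0f$.

If the discs are small, then $g_0^{\pm1}$ is $\eta$-close to $f^{\pm1}$ and $g_0$ has the same paths as $f$. For every path $(C,C')$, the open set
$$[C,C']=\inter C\cap g_0^{-1}(\inter C')$$
is nonempty. Composing $g_0$ on the left with a homeomorphism that preserves each tile changes neither the paths nor these sets.

\medskip\noindent\emph{Step 2: junctions.}
For each path $\sigma=(C_{-1},C_0,C_1)$ with $C_0$ free, pick $a_\sigma\in[C_{-1},C_0]$ and $b_\sigma\in[C_0,C_1]$, all distinct. Lemma \ref{lem:move}(a), applied in the interior of each tile, gives $h_1$ such that $g_1=h_1g_0$ sends each $a_\sigma$ to $b_\sigma$. Choose disjoint discs
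$$J_\sigma\subset[C_0,C_1]\cap g_1([C_{-1},C_0]),\qquad b_\sigma\in\inter J_\sigma,$$
and let $J$ be their union. We take them so small that $J_\sigma$ and $g_1^{-1}(J_\sigma)$ have diameter less than $\eta$, that $J\cap g_1^{-1}(J)=\emptyset$, and that $J\cup g_1^{-1}(J)$ covers none of the sets $[C,C']$.

\medskip\noindent\emph{Step 3: orbit segments.}
By (T1) and (T3), there is $\ell$ such that any $\ell$ consecutive terms of a path include a free tile. Fix $m\geq2\ell$ with $\ell/m<\theta'$. Let $\cW$ be the finite set of paths
$$w=(C_{-1},C_0,\dots,C_n,C_{n+1})\quad\text{with } C_0,C_n\text{ free and } m<n\leq m+\ell.$$
Here $n$ depends on $w$. If $\sigma$ and $\sigma'$ are the first and last triples of $w$, choose
\begin{gather*}
z^w_0\in\inter J_\sigma,\qquad z^w_n\in\inter J_{\sigma'},\qquad z^w_{n-1}=g_1^{-1}(z^w_n),\\
z^w_j\in[C_j,C_{j+1}]\sm(J\cup g_1^{-1}(J))\quad\text{for } 1\leq j\leq n-2.
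\end{gather*}
We choose all these points distinct, and denote by $P$ the set they form.

For $0\leq j\leq n-2$, both $g_1(z^w_j)$ and $z^w_{j+1}$ lie in the connected open set $\inter C_{j+1}\sm J$. So there is a homeomorphism $h_2$, preserving each tile and equal to the identity on $J$, such that $g=h_2g_1$ satisfies
$$g(z^w_j)=z^w_{j+1}\quad\text{for all } w\in\cW\text{ and } 0\leq j<n.$$
Note that $g^{-1}(J_\sigma)=g_1^{-1}(J_\sigma)$.

\medskip\noindent\emph{Step 4: the new channels.}
Choose a small disc $D^w$ around each $z^w_0$. We require the discs $g^j(D^w)$, for $w\in\cW$ and $0\leq j\leq n$, to be pairwise disjoint and of diameter less than $\eta$. We also require $g^j(D^w)\Subset C_j$, and $g^j(D^w)\cap J=\emptyset$ for $0<j<n$.

For a given $w$, let $t_0<\dots<t_s$ be the indices $0<j<n$ for which $C_j$ is free. Then $s\geq1$, and the numbers $t_0$, $t_{i+1}-t_i$ and $n-t_s$ are at most $\ell$. Choose discs
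$$E^w\Subset D^w_0\Subset D^w_1\Subset\dots\Subset D^w_s=D^w,\qquad z^w_0\in\inter E^w.$$
The discs $g^{t_i}(D^w_i)$, $0\leq i\leq s$, form a new channel. Let $\cB'$ consist of the gates of these channels and of the discs $J_\sigma$, and put
$$\tilde Z=\bigcup_{w\in\cW}\ \bigcup_{t_0\leq j<t_s}g^j(E^w).$$
Each new gate is interior to a free tile, and $(g,\cB',\tilde Z)$ satisfies (C1) and (C2).

Each of the discs $g(D^w),\dots,g^{n-1}(D^w)$ is a union of elements of $\cB'^*$. Hence a bi-infinite $(g,\cB'^*)$-path with a term in one of them passes through all of them in order. We call these $n-1\geq m$ consecutive terms a \emph{run}. Runs do not overlap. Each visit to a new exit belongs to a run, and each run contains at most one such visit. So the union of the new exits has capacity at most $1/m$. The new passages have at most $\ell$ floors, and therefore $(g,\cB',\tilde Z)$ is a $\theta'$-configuration.

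\medskip\noindent\emph{Step 5: a conjugacy in the old channels.}
By Remark \ref{rem:robust}, the old channels satisfy (C1) and (C2) for $g$. From now on, the \emph{old floors} are the discs $g^j(B_i)$, $0\leq j<n_i$. The old floors and old exits are covered by busy tiles. Hence they are disjoint from the new gates, and from all the discs $E^w$ and $g^n(E^w)$. The last fact has the following consequence.
\begin{itemize}
\item[$(*)$] If an orbit segment of $g$ lies in the old floors and contains $g^j(y)$, where $y\in E^w$ and $0\leq j\leq n$, then it is part of $g(y),\dots,g^{n-1}(y)$.
\end{itemize}
Let $O$ be the union of the open sets $g^j(\inter E^w)$, for $w\in\cW$ and $0\leq j\leq n$. It contains $P$.

Fix an old channel $(B_0,\dots,B_r)$. For $i<r$, let $\psi_i\colon B_i\to B_{r-1}$ be the restriction of $g^{n_i+\dots+n_{r-2}}$, with $\psi_{r-1}$ the identity. The discs $\Delta_i=\psi_i(B_i)$ increase with $i$, and $(*)$ gives
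$$P\cap\Delta_i=\psi_i(P\cap B_i)\subset\inter\Delta_i.$$
We claim that there are arcs $\tau_0,\dots,\tau_{r-1}$ with
\begin{equation}\label{eq:arcs}
P\cap\Delta_i\subset\tau_i\Subset\Delta_i,\qquad \tau_i\cap\tau_{i'}\subset P\quad\text{for } i\neq i'.
\end{equation}
Identify $\inter B_{r-1}$ with $\R^2$. By successively prolonging a polygonal arc, we find arcs $\gamma_0\subset\dots\subset\gamma_{r-1}$ with $P\cap\Delta_i\subset\gamma_i\Subset\Delta_i$. Change coordinates so that $\gamma_{r-1}$ lies on the horizontal axis. Let $u(x)=\min\{1,\dist((x,0),P\cap B_{r-1})\}$, with the Euclidean distance. For small $c>0$, the arcs
$$\tau_i=\{(x,\,c\,i\,u(x)):(x,0)\in\gamma_i\}$$
satisfy \eqref{eq:arcs}.

The compact sets $\tau_i\sm O$ are pairwise disjoint. So the arcs $\tau_i$ have neighborhoods $W_i\subset\Delta_i$ such that
\begin{equation}\label{eq:thin}
W_i\cap W_{i'}\subset O\quad\text{for } i\neq i'.
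\end{equation}
By (C2), the set $K_i=\bigcup_{0\leq j<n_i}g^{-j}(Z\cap g^j(B_i))$ is a compact subset of $\inter B_i$. Lemma \ref{lem:move}(b) gives a homeomorphism $\phi_i$ supported in $\inter B_i$ which fixes $\psi_i^{-1}(\tau_i)$ pointwise and satisfies
\begin{equation}\label{eq:squeeze}
\psi_i(\phi_i^{-1}(K_i))\subset W_i.
\end{equation}

Do this for every old channel. Let $\Phi$ be equal to $g^j\phi_ig^{-j}$ on each old floor $g^j(B_i)$, and to the identity elsewhere. It is the identity on the new gates, and it fixes $P$ pointwise by $(*)$ and \eqref{eq:arcs}. Define
$$f'=\Phi g\Phi^{-1},\qquad Z'=\Phi(\tilde Z).$$
Then $\Phi$ carries the $(g,\cB'^*)$-paths onto the $(f',\cB'^*)$-paths, and $(f',\cB',Z')$ is a $\theta'$-configuration.

\medskip\noindent\emph{Step 6: properties \textup{(1)}, \textup{(2)}, \textup{(3)} and \textup{(5)}.}
We have $f'=h_3g$, where $h_3=\Phi\circ(g\Phi g^{-1})^{-1}$. The map $\Phi$ is the product of the maps $g^j\phi_ig^{-j}$ with $0\leq j<n_i$, and $g\Phi g^{-1}$ is their product with $0<j\leq n_i$. The factors with $0<j<n_i$ cancel in $h_3$, and each remaining factor is supported in the interior of a gate of an old channel. Hence $h_3$ preserves each tile and is the identity on free tiles. This proves (1), with $h=h_3h_2h_1$. It also gives $(f')^{-1}(B')=g^{-1}(B')$ for $B'\in\cB'$, which proves (2).

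A bi-infinite path can be cut at free tiles so that each piece has between $m+1$ and $m+\ell$ steps. Each piece, with one more term added at either end, is an element $w$ of $\cW$. At each cut take the gate $J_\sigma$ given by the three tiles around the cut. Between cuts take the elements of $\cB'^*$ containing $z^w_1,\dots,z^w_{n-1}$. This is a $(g,\cB'^*)$-path, and $\Phi$ fixes its terms. This proves (3).

If $f$ preserves a good measure $\mu$, we choose $h_0$, $h_1$ and $h_2$ preserving $\mu$. Then $f'$ preserves $\Phi_*\mu$, which proves (5).

\medskip\noindent\emph{Step 7: property \textup{(4)}.}
By conjugacy, we have to bound $\ocap(Y;g,\cB'^*)$, where $Y=\Phi^{-1}(Z)\sm\inter\tilde Z$. Consider a bi-infinite $(g,\cB'^*)$-path. A term meeting $Y$ is a single point of an old floor. From there the path follows the orbit of that point up to the old exit, since it meets no new gate on the way. We assign the term to this visit to the exit, which occurs a bounded time later.

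The terms assigned to one visit lie on one orbit segment, which runs through the floors of an old channel up to the last floor. If they all belong to the same passage, there are at most $L$ of them.

Suppose instead that two of them belong to different passages $i$ and $i'$. By \eqref{eq:squeeze}, the segment crosses $B_{r-1}$ at a point of $W_i\cap W_{i'}$. This point is in $O$ by \eqref{eq:thin}. By $(*)$, there are $w\in\cW$ and $y\in\inter E^w$ such that all the assigned terms have the form $g^j(y)$ with $0<j<n$. They are not in $\inter\tilde Z$, so $j<t_0$ or $j\geq t_s$. Thus each of them is among the first $\ell$ or the last $\ell$ terms of a run.

Adding the two contributions gives
$$\ocap(Y;g,\cB'^*)\leq L\cdot\ocap(X;g,\cB'^*)+\frac{2\ell}{m}.$$
Each element of $\cB'^*$ lies in a tile, so $\ocap(X;g,\cB'^*)\leq\ocap(X;f,\cC)$. By (T4) and the choice of $m$, the right side is less than $\theta+2\theta'$.
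\end{proof}

\subsection{Construction of $f$}

Fix $\theta\in(0,1)$ and a homeomorphism $F\colon S\to S$ to be approximated. Put $\theta_k=2^{-k}\theta/5$. Choose positive integers $\lambda$ and $q_0$ with
$$\frac{\lambda}{q_0}<\theta_0\qquad\text{and}\qquad\frac1\lambda+\frac3{q_0}<\theta_0.$$

We first create a long periodic orbit. Let $V$ be a small open disc around a recurrent point of $F$. Choose distinct points $a_i\in V$, $i\in\Z/q_0\Z$, whose forward orbits return to $V$. Their first returns $a_i'$ are distinct. Let $h$ be supported in $V$ with $h(a_i')=a_{i+1}$. Then $f_0=hF$ has a periodic point $p$ of least period $q\geq q_0$.

Take a small disc $D$ around $p$ such that the discs $f_0^j(D)$, $0\leq j<q$, are pairwise disjoint. Choose integers $0=t_0<\dots<t_r=q-2$ with $t_{i+1}-t_i\leq\lambda$ and $r\leq q/\lambda+1$. Choose discs $E\Subset D_0\Subset\dots\Subset D_r\Subset D$ with $p\in\inter E$. Let $\cB_0$ consist of the single channel $(f_0^{t_i}(D_i))_{0\leq i\leq r}$, and put
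$$Z_0=\bigcup_{0\leq j<q-2}f_0^j(E),\qquad Y_{-1}=f_0^{q-1}(D)\cup\bigcup_{i=0}^rf_0^{t_i}(D),\qquad U=\inter(Z_0\cup Y_{-1}).$$
As in Step 4, a bi-infinite $(f_0,\cB_0^*)$-path which meets one of the $q$ discs $f_0^j(D)$ runs through all of them in order. So each of them has capacity at most $1/q$. It follows that $(f_0,\cB_0,Z_0)$ is a $\theta_0$-configuration, and that $Y_{-1}$ has capacity at most $(r+2)/q<\theta_0$.

The set $U$ contains the gates and the orbit of $p$. We can therefore choose an admissible tiling $\cC_0$ such that every tile meeting the orbit of $p$ lies in $U$, and
\begin{equation}\label{eq:first}
\ocap(Y_{-1};f_0,\cC_0)<\theta_0.
\end{equation}

Fix a summable sequence $\eta_k>0$. Given a $\theta_k$-configuration $(f_k,\cB_k,Z_k)$ with an admissible tiling $\cC_k$, apply Proposition \ref{pro:step} with $\theta'=\theta_{k+1}$ and $\eta=\eta_k$. This gives $(f_{k+1},\cB_{k+1},Z_{k+1})$. Put $Y_k=Z_k\sm\inter Z_{k+1}$. Choose an admissible tiling $\cC_{k+1}$ which subdivides $\cC_k$ and is so fine that
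\begin{enumerate}
\item[(a)] $C$ and $f_{k+1}^{-1}(C)$ have diameter less than $\eta_k$ for all $C\in\cC_{k+1}$;
\item[(b)] $\ocap(Y_k;f_{k+1},\cC_{k+1})<2\theta_k$;
\item[(c)] if $C,C'\in\cC_k$ and $f_{k+1}(C)\cap C'=\emptyset$, then no tile of $\cC_{k+1}$ meets both $f_{k+1}(C)$ and $C'$.
\end{enumerate}
Condition (b) comes from property (4) and Lemma \ref{lem:cap}. Conditions (a) and (c) hold for the gates by property (2), and for the other tiles once these are small.

By property (1),
\begin{align*}
d_{C^0}(f_{k+1},f_k)&\leq\eta_k+\max_{C\in\cC_k}\diam C,\\
d_{C^0}(f_{k+1}^{-1},f_k^{-1})&\leq\eta_k+\max_{C\in\cC_k}\diam f_k^{-1}(C).
\end{align*}
Both bounds are summable by (a). Hence $f_k$ converges uniformly to a homeomorphism $f$. It is as close to $F$ as we wish, provided that $V$, $D$, the tiles of $\cC_0$ and $\sum\eta_k$ are small.

\subsection{Proof of Theorem \ref{th:example}}

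\begin{claim}\label{claim:paths}
Every $(f,\cC_k)$-path is an $(f_k,\cC_k)$-path.
\end{claim}

\begin{proof}
Each tiling subdivides the earlier ones. So property (1) shows that $f_l$ and $f_k$ have the same $\cC_k$-paths whenever $l\geq k$. Let $C,C'\in\cC_k$ with $f_k(C)\cap C'=\emptyset$. Let $Q$ be the union of the tiles of $\cC_{k+1}$ that meet $f_{k+1}(C)$. It is compact, and it is disjoint from $C'$ by (c). For $l>k$ we have $f_l(C)\subset Q$, because $f_l$ and $f_{k+1}$ have the same $\cC_{k+1}$-paths. Hence $f(C)\subset Q$, and $f(C)\cap C'=\emptyset$.
\end{proof}

\begin{claim}\label{claim:orbits}
For every bi-infinite $(f_k,\cC_k)$-path $(C_i)$ there is $x\in S$ with $f^i(x)\in C_i$ for all $i$.
\end{claim}

\begin{proof}
Property (3) gives an $(f_{k+1},\cB_{k+1}^*)$-path with $A_i\Subset C_i$. Choosing a tile of $\cC_{k+1}$ containing each $A_i$, we get an $(f_{k+1},\cC_{k+1})$-path inside $(C_i)$. Repeating this gives $(f_l,\cC_l)$-paths $(C^l_i)$ for all $l\geq k$, with $C^l_i$ decreasing to a point $x_i\in C_i$. Since $f_l(C^l_i)$ meets $C^l_{i+1}$ and $f_l\to f$ uniformly, we have $f(x_i)=x_{i+1}$.
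\end{proof}

\noindent\emph{Shadowing.}
Given $\epsilon>0$, choose $k$ such that the tiles of $\cC_k$ have diameter less than $\epsilon$. Choose $\delta>0$ smaller than every positive distance between sets $f(C)$ and $C'$ with $C,C'\in\cC_k$. Tiles containing the terms of a $\delta$-pseudo-orbit then form an $(f,\cC_k)$-path. By the two claims some orbit passes through these tiles, and it $\epsilon$-shadows the pseudo-orbit.

\medskip\noindent\emph{The invariant set.}
Apply Claim \ref{claim:orbits} to tiles of $\cC_0$ chosen along the $f_0$-orbit of $p$. We obtain an orbit of $f$ whose closure lies in $U$.

\medskip\noindent\emph{Periodic orbits.}
Let $\nu$ be a periodic measure of $f$, on an orbit with $n$ points. By Claim \ref{claim:paths}, $\nu(Y)\leq\ocap(Y;f_k,\cC_k)$ for every compact set $Y$ and every $k$. Suppose that the orbit meets $Z_k$. By Remark \ref{rem:robust} it meets an exit of the $k$-th configuration, and (T4) gives $1/n<\theta_k$. Hence $\nu(Z_k)=0$ for large $k$. Since
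$$U\subset Y_{-1}\cup Y_0\cup\dots\cup Y_{k-1}\cup Z_k,$$
we conclude from \eqref{eq:first} and (b) that
$$\nu(U)\leq\theta_0+\sum_{k\geq0}2\theta_k=5\theta_0=\theta.$$
This proves the theorem except for its last sentence.

\medskip\noindent\emph{Mixing and area.}
Take $F$ to be the identity and $f_0$ area-preserving. By property (5), each $f_k$ preserves a good measure, so all its points are chain recurrent. This passes to the uniform limit $f$. On a compact connected space, a map all of whose points are chain recurrent is chain mixing \cite{RW}: for each $\delta>0$ and all large $n$, any two points are joined by a $\delta$-pseudo-orbit with $n$ steps. With the shadowing property, this shows that $f$ is topologically mixing.

Let $W$ be a nonempty open set, and take two distinct points $a,b\in W$. For small $\delta$, choose $\delta$-pseudo-orbits with a common number $n$ of steps from each of $a,b$ to each of $a,b$. Shadowing their concatenations gives a compact $f^n$-invariant subset of $W$ which factors onto the full shift on two symbols. This set carries a nonatomic $f^n$-invariant measure. Averaging its images under $f$ gives a nonatomic $f$-invariant measure that is positive on $W$. A convex combination over a countable basis of open sets is then a good $f$-invariant measure $\mu_0$.

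Let $\mu_1$ be an invariant probability measure on a compact invariant subset of $U$. It has no atoms, because $U$ contains no periodic orbit. Thus $\mu=\theta\mu_0+(1-\theta)\mu_1$ is a good invariant measure with $\mu(U)\geq1-\theta$. By the Oxtoby--Ulam theorem, some homeomorphism $H$ carries $\mu$ to the normalized area. Then $HfH^{-1}$ and $H(U)$ have all the required properties. \qed

\end{document}
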